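\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}

\newcommand{\lda}{\lambda}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rb}{\overline r}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
\textbf{\Large Classical $N$-Reflection Equation and Averaging:\\[1ex] a Short Proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\centerline{\bf Abstract}
We give a short proof of the main result of Caudrelier and Cramp\'e on the classical
$N$-reflection equation: each solution produces a new $r$-matrix and a Poisson subalgebra
governed by it. The two assertions, originally obtained by separate calculations, are cases of
one statement about Lax matrices with entries in a Lie algebra. This statement follows from one
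line of computation and needs no skew-symmetry. As an illustration, we also give short
derivations of the rational solutions found by these authors.

\section{Introduction}

In the $r$-matrix approach to integrable systems \cite{STS,BV}, commuting Hamiltonians are
extracted from a Lax matrix whose Poisson brackets have the form
\begin{equation}\label{eq:rll}
\{L_a(\lda),L_b(\mu)\}=[\,r_{ab}(\lda,\mu),L_a(\lda)\,]-[\,r_{ba}(\mu,\lda),L_b(\mu)\,]\;.
\end{equation}
The standard consistency condition for these brackets is the classical Yang-Baxter equation
\begin{equation}\label{eq:cybe}
[\,r_{ab}(\lda,\mu),r_{ac}(\lda,\nu)\,]
=[\,r_{bc}(\mu,\nu),r_{ab}(\lda,\mu)\,]-[\,r_{cb}(\nu,\mu),r_{ac}(\lda,\nu)\,]\;.
\end{equation}
Boundaries are described by Sklyanin's reflection equation \cite{Sk}. Its solutions give rise to
non skew-symmetric $r$-matrices \cite{Skr07} and to subalgebras of \eqref{eq:rll} (see also
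\cite{AD,BBC}). Caudrelier and Cramp\'e \cite{CC} extended this construction from two terms to
$N$ terms by means of the $N$-reflection equation. Their main result has two parts: a certain
weighted sum $\rb$ of transforms of $r$ solves \eqref{eq:cybe} \cite[Proposition 2.2]{CC}, and
the corresponding sum $B$ of transforms of $L$ generates a Poisson subalgebra with $r$-matrix
$\rb$ \cite[Proposition 4.1]{CC}.

The only proof of the general result known to us is the original one. For the first part, it
expands the Yang-Baxter expression of $\rb$ into $N^2$ conjugates of that of $r$. The second part
rests on another direct computation, which is not written out. A calculation of this type with
two terms is displayed in \cite[Section 2]{AD}.

In this paper, both calculations are replaced by the single line \eqref{eq:line} below. We use
two classical ideas. The first is that an average over automorphisms commutes with the bracket by
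an invariant element. This is the basic property of Reynolds' averaging operators (see
\cite{Kol}), and it is close to the use of intertwining operators in \cite{RS}. It lets us average
relation \eqref{eq:rll} as a whole, so that there are no terms to regroup. The second is that an
$r$-matrix is itself a Lax matrix, as in the construction of Gaudin models \cite{Skr05}. It makes
the Yang-Baxter assertion a special case of the assertion on $B$.

Section \ref{sec:main} contains the statement and its entire proof, which uses no outside result.
The next two sections are complements. In Section \ref{sec:sol}, we recover the rational
solutions of \cite{CC}, and in Section \ref{sec:lax}, we recall how the Lax equations follow.

\section{Classical $N$-reflection equation}\label{sec:main}

The indices $a,b,c$ label copies of $\CC^n$. They always carry the spectral parameters
$\lda,\mu,\nu$ respectively, which we often omit. Spectral parameters are generic, so that all
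the expressions below are defined. We fix a function $r(\lda,\mu)$ with values in
$\mathrm{End}(\CC^n\otimes\CC^n)$, a map $\tau$ of the spectral parameter, scalar functions
$g^{(0)},\dots,g^{(N-1)}$ and an invertible complex $n\times n$ matrix $k(\lda)$. Define two
operators on matrix-valued functions by
\begin{equation}\label{eq:TS}
(TX)(\lda)=k(\lda)\,X(\tau(\lda))\,k(\lda)^{-1}\;,\qquad
(SX)(\lda)=\sum_{j=0}^{N-1}g^{(j)}(\lda)\,(T^jX)(\lda)\;.
\end{equation}
We write $T_a$, $S_a$ for their action on the space $a$ and its parameter $\lda$, and likewise
for the other spaces. Operators with different indices commute.

\begin{defi}
Set $\rb_{ab}=S_b\,r_{ab}$. The classical $N$-reflection equation is
\begin{equation}\label{eq:NRE}
T_a\,\rb_{ab}=\rb_{ab}\;.
\end{equation}
\end{defi}

This is the definition of \cite{CC}. Indeed, with
$k^{(j)}(\mu)=k(\mu)k(\tau(\mu))\cdots k(\tau^{j-1}(\mu))$, one has
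\[
\rb_{ab}(\lda,\mu)=\sum_{j=0}^{N-1}g^{(j)}(\mu)\,k_b^{(j)}(\mu)\,
r_{ab}(\lda,\tau^j(\mu))\,k_b^{(j)}(\mu)^{-1}\;,
\]
and \eqref{eq:NRE} is the compact form
$\rb_{ab}(\lda,\mu)k_a(\lda)=k_a(\lda)\rb_{ab}(\tau(\lda),\mu)$ noted in \cite[Remark 1]{CC}.

We allow the entries of a Lax matrix $L=\sum L_{pq}E_{pq}$ to lie in any complex Lie algebra,
with bracket $\{\,,\}$. Here the $E_{pq}$ are the matrix units and, as usual,
$\{L_a,L_b\}=\sum\{L_{pq}(\lda),L_{st}(\mu)\}\,E_{pq}\otimes E_{st}$. The matrix commutators in
\eqref{eq:rll} make sense because the entries of $r$ are numbers.

\begin{prop}\label{pro:main}
Assume that the $N$-reflection equation \eqref{eq:NRE} holds.
\begin{enumerate}
\item[(i)] If $L$ satisfies \eqref{eq:rll}, then $B=SL$ satisfies
\begin{equation}\label{eq:rbb}
\{B_a(\lda),B_b(\mu)\}=[\,\rb_{ab}(\lda,\mu),B_a(\lda)\,]-[\,\rb_{ba}(\mu,\lda),B_b(\mu)\,]\;.
\end{equation}
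\item[(ii)] If $r$ solves the classical Yang-Baxter equation \eqref{eq:cybe}, then so does $\rb$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Apply $S_aS_b$ to \eqref{eq:rll}. By bilinearity, the left-hand side becomes $\{B_a,B_b\}$.
The first commutator on the right becomes
\begin{equation}\label{eq:line}
S_aS_b\,[\,r_{ab},L_a\,]=S_a\,[\,\rb_{ab},L_a\,]
=\sum_{j}g^{(j)}(\lda)\,[\,T_a^j\rb_{ab},T_a^jL_a\,]=[\,\rb_{ab},B_a\,]\;.
\end{equation}
The three equalities hold, in order, because $L_a$ involves neither $b$ nor $\mu$, because $T_a$
preserves matrix products, and because of \eqref{eq:NRE}. The second commutator is obtained by
exchanging $a$ and $b$.

(ii) Fix $\lda$ and regard $L_b(\mu)=r_{ab}(\lda,\mu)$ as a matrix in the space $b$ with entries
in the Lie algebra $\mathfrak{gl}_n$ of the space $a$. Then $\{L_b,L_c\}=[\,r_{ab},r_{ac}\,]$, so
\eqref{eq:cybe} is relation \eqref{eq:rll} in the spaces $b,c$. Apply (i). Since
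$B_b=S_b\,r_{ab}=\rb_{ab}$, its conclusion is \eqref{eq:cybe} for $\rb$.
\end{proof}

This contains the result of \cite{CC} in full. Part (ii) is Proposition 2.2 of that paper. Its
Proposition 4.1 is part (i) for a Poisson algebra and a skew-symmetric $r$: when
$r_{ba}(\mu,\lda)=-r_{ab}(\lda,\mu)$, relation \eqref{eq:rll} reads
$\{L_a,L_b\}=[\,r_{ab},L_a+L_b\,]$. By \eqref{eq:rbb} and the Leibniz rule, the algebra generated
by the entries of $B$ is closed under the bracket. It is therefore a Poisson subalgebra, with
skew-symmetry and the Jacobi identity inherited from the ambient algebra. As in \cite{CC}, we
assume neither that $\tau$ has finite order nor that $k$ obeys a unitarity relation.

\begin{rem}
Since part (i) does not require $r$ to be skew-symmetric, it can be applied again to the pair
$(\rb,B)$, with any solution of a reflection equation \eqref{eq:NRE} for $\rb$.
\end{rem}

\begin{rem}\label{rem:gen}
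The same proof works when $r$ takes values in $\mathfrak g\otimes\mathfrak g$ for a Lie algebra
$\mathfrak g$, and the powers $T^j$ are replaced by any finite family of operators
$X(\lda)\mapsto\sigma_j(\lda)\big(X(\tau_j(\lda))\big)$ with
$\sigma_j(\lda)\in\mathrm{Aut}(\mathfrak g)$. The hypothesis is then that each of them, acting on
the first factor, fixes $\rb$.
\end{rem}

\section{Rational solutions of the $N$-reflection equation}\label{sec:sol}

In this section, $r(\lda,\mu)=P/(\lda-\mu)$ with $P=\sum E_{pq}\otimes E_{qp}$. To check
\eqref{eq:NRE}, it is enough to describe $\rb$ in a way that makes its invariance visible. The
first solution was verified in \cite[Proposition 3.1]{CC} by a telescoping argument.

\begin{prop}
Let $\omega=e^{2i\pi/N}$, $\tau(\lda)=\omega\lda$ and $g^{(j)}=\omega^j$. If $\theta\in\CC$ and
the matrix $G$ satisfies $G^N=1$, then $k(\lda)=\theta+\lda G$ solves \eqref{eq:NRE}.
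\end{prop}

\begin{proof}
A change of basis of $\CC^n$ leaves $P$ unchanged, so we may take
$G=\mathrm{diag}(\gamma_1,\dots,\gamma_n)$. For each pair $p,q$, write
$\gamma_q=\omega^d\gamma_p$ with $0\le d<N$ and set
\[
f_{pq}(\lda)=\prod_{s=0}^{d-1}(\theta+\omega^s\gamma_p\lda)\;,\qquad\text{so that}\qquad
\frac{f_{pq}(\omega\lda)}{f_{pq}(\lda)}=\frac{\theta+\gamma_q\lda}{\theta+\gamma_p\lda}\;.
\]
The last relation says that $T$ fixes both $f_{pq}E_{pq}$ and $E_{qp}/f_{pq}$. The invariance of
the second gives
\begin{align*}
\rb(\lda,\mu)&=\sum_{p,q}E_{pq}\otimes\frac{E_{qp}}{f_{pq}(\mu)}\
\sum_{j=0}^{N-1}\frac{\omega^jf_{pq}(\omega^j\mu)}{\lda-\omega^j\mu}\\
&=\frac{N\mu^{N-1}}{\lda^N-\mu^N}\ \sum_{p,q}f_{pq}(\lda)E_{pq}\otimes\frac{E_{qp}}{f_{pq}(\mu)}\;,
\end{align*}
where the second equality is a partial fraction decomposition in $\lda$, valid since
$\deg f_{pq}<N$. Each term of the last expression is fixed by $T_a$.
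\end{proof}

The second solution is given in \cite[Proposition 3.2]{CC} for $N=2$ and $N=3$.

\begin{prop}
Let $\tau$ be a M\"obius transformation with $\tau^N=\mathrm{id}$, and let $g^{(j)}$ be the
derivative of $\tau^j$. Then $k=1$ solves \eqref{eq:NRE}.
\end{prop}

\begin{proof}
We have $\rb(\lda,\mu)\,d\mu=P\,\alpha_\lda$, where
$\alpha_\lda=\sum_{j=0}^{N-1} d\tau^j(\mu)/(\lda-\tau^j(\mu))$. On the Riemann sphere, the only
poles of the $j$-th summand are simple poles at $\tau^{-j}(\lda)$ and $\tau^{-j}(\infty)$, with
residues $-1$ and $1$. Changing $\lda$ into $\tau(\lda)$ permutes the points $\tau^{-j}(\lda)$.
Hence the one-form $\alpha_{\tau(\lda)}-\alpha_\lda$ has no pole on the sphere, and so vanishes.
\end{proof}

\section{Hamiltonians in involution and Lax pair}\label{sec:lax}

For completeness, we derive the dynamical consequences stated in \cite{CC}, by the standard
argument of \cite{BV}. Let the entries of $L$ lie in a Poisson algebra, let $p\ge1$ and set
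$M_b(\lda,\mu)=p\,\tr_a\big(B_a^{p-1}\,\rb_{ba}\big)$. Cyclicity of the trace gives
$\tr_a\big(B_a^{p-1}[\,\rb_{ab},B_a\,]\big)=0$, so \eqref{eq:rbb} yields the Lax equation
\[
\{\tr B(\lda)^p,B_b(\mu)\}=p\,\tr_a\big(B_a^{p-1}\{B_a,B_b\}\big)
=[\,B_b(\mu),M_b(\lda,\mu)\,]\;.
\]
Multiplying by $qB_b^{q-1}$ and taking the trace, we get $\{\tr B(\lda)^p,\tr B(\mu)^q\}=0$ for
all $q\ge1$. Finally, $T_b$ fixes $\rb_{ba}$ and $B_a$, and hence $M_b$. This is the boundary
relation
\[
M(\lda,\mu)\,k(\mu)=k(\mu)\,M(\lda,\tau(\mu))\;.
\]

\section{Conclusions and outlook}

The $N$-reflection equation ensures that the commutator with $\rb_{ab}$ commutes with the
weighted average $S_a$. This one fact gives the Poisson subalgebra, and the Yang-Baxter equation
for $\rb$ is the case where the Lax matrix is $r$ itself. The cyclic form of the sum plays no
role, so it would be natural to look for examples of Remark \ref{rem:gen} built from
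noncommuting transformations. The argument does rely on the linearity of \eqref{eq:rll} and on
$k$ being numerical. It does not address the dynamical and quantum versions asked for in
\cite{CC}.

\end{document}
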